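\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,cite,geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\begin{center}
{\Large\bf Spacetime foam with a positive cosmological constant}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $\Lambda<0$, the number of saddle points of the Euclidean gravitational action grows
superexponentially with volume. For $\Lambda>0$, Einstein manifolds have bounded volume and
no wormholes. I show that these restrictions disappear when the action contains a term
$\beta R^2$ with $\beta>0$. For $\Lambda\ge0$, the product of a circle with any closed
hyperbolic three-manifold carries a warped product saddle point if and only if
$72\beta\Lambda<1$, whatever the Weyl coupling. The resulting density of topologies grows at
least as fast as $e^{av\ln v}$, with uniformly bounded local geometry. I also construct exact
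periodic solutions that have $\Lambda>0$ but average to flat space.
\end{abstract}

\section{Foam and the sign of $\Lambda$ \label{intro}}

Wheeler proposed in the 1950s that spacetime at the Planck scale has a complicated and
fluctuating topology \cite{Wheeler}. One way to test this picture is to count the saddle
points of the Euclidean path integral \cite{Hawking}. As Carlip explains in his review
\cite{review}, the outcome depends strongly on the sign of the cosmological constant.
If $\Lambda<0$, the number of Einstein manifolds of normalized volume at most $v$ grows at
least as fast as $e^{av\ln v}$ \cite{Carlip98,BGLM}, and this entropy overwhelms the action.
If $\Lambda>0$, Bishop's theorem bounds the volume by that of the four-sphere, and Myers'
theorem forces the fundamental group to be finite \cite{Besse}.

Much more is now known about the second case. Ozuch \cite{Ozuch}, Chu and Stern
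\cite{ChuStern}, and Li and Sun \cite{LiSun} have found positive Einstein metrics on
infinitely many four-manifolds. These necessarily respect the theorems of Bishop and Myers,
though, and they must degenerate as the topology grows. Indeed, by Cheeger's finiteness theorem
\cite{Cheeger}, any cutoff on curvature and injectivity radius leaves only finitely many
Einstein topologies at a given $\Lambda>0$.

But the Einstein-Hilbert action is not expected to be the whole story. With the
quadratic terms induced by vacuum fluctuations, the Euclidean action is
\begin{align}
I=\frac{1}{2\kappa^2}\int d^4x\,\sqrt g\,
 \left(2\Lambda-R+\alpha\,C_{abcd}C^{abcd}+\beta R^2\right),
\label{action}
\end{align}
with $\kappa^2=8\pi G$. (My $\alpha$ and $\beta$ are opposite in sign to those of
\cite{review}.) Einstein metrics remain extrema, and the review leaves open the role of the
others. Some are known. On the special surface $8\beta\Lambda=1$, every conformally flat metric
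with $R=4\Lambda$ is an extremum. Gursky and Viaclovsky \cite{GV} have built extrema on
connected sums, some with infinite fundamental group, but their theorem gives existence only
for some value of $(8\beta\Lambda-1)/8\alpha\Lambda$ near each of a few special numbers.
Wormholes with spherical cross sections have been studied in minisuperspace \cite{FGT}, and
noncompact warped products over hyperbolic three-manifolds have recently been found for the pure
$R^2$ action \cite{CMM}. As far as I know, superexponential growth of the number of
topologies has not been established for $\Lambda>0$.

In this paper I prove three results about the action (\ref{action}).
\begin{enumerate}
\item {\bf Existence, with a sharp threshold.} Let $(M,\gamma)$ be a closed three-manifold of
constant curvature $-1$, let $\alpha$ be arbitrary, and let $\Lambda\ge0$. The field equations
have a smooth solution on $S^1\times M$ of the form
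\begin{align}
ds^2=d\tau^2+A(\tau)^2\gamma,\qquad \hbox{$A$ positive and periodic,}
\label{ansatz}
\end{align}
if and only if
\begin{align}
\beta>0\qquad\hbox{and}\qquad \Lambda<\frac{1}{72\beta}.
\label{range}
\end{align}
The same function $A$ works for every $M$ and every $\alpha$.

\item {\bf Superexponential growth.} Let $\beta>0$ and $0\le\Lambda\le\Lambda_1<1/72\beta$.
There are positive constants $a$, $C$, $v_0$, depending only on $\beta\Lambda_1$, such that for
every $v\ge v_0$ there are at least $e^{av\ln v}$ pairwise nonhomeomorphic compact saddle
points with volume at most $\beta^2v$ and action at most $C\beta v/\kappa^2$. All have
curvature bounded by $C/\beta$ and injectivity radius at least $\sqrt\beta/C$.

\item {\bf A hidden cosmological constant.} Let $\beta>0$ and $\alpha\ne0$, with
$-3\beta/\alpha$ not a positive integer. (Any $\alpha>0$ will do.) For all sufficiently
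small $\Lambda>0$ there is an exact solution on $\mathbb R^4$, periodic in each coordinate
with period $L=2\pi\sqrt{6\beta}\,\bigl(1+O(\sqrt{\beta\Lambda})\bigr)$, of the form
\begin{align}
g_{\mu\nu}=\Bigl(1+\sqrt{8\beta\Lambda}\,\sum_{\rho=1}^4\cos\frac{2\pi x^\rho}{L}\Bigr)
 \delta_{\mu\nu}+O(\beta\Lambda).
\label{crystal}
\end{align}
Its average over a unit cell is exactly $\delta_{\mu\nu}$.
\end{enumerate}
If $\beta\sim\ell_p^2$, the first two results describe topology at Planck density, for every
$\Lambda$ from zero up to a Planckian bound.

\section{Constructing the saddle points \label{construct}}

Write $\delta I=(2\kappa^2)^{-1}\int\sqrt g\,E^{\mu\nu}\delta g_{\mu\nu}$. The field equations are
\begin{align}
E_{\mu\nu}=G_{\mu\nu}+\Lambda g_{\mu\nu}+\alpha B_{\mu\nu}
+\beta\Bigl(2\nabla_\mu\nabla_\nu R-2g_{\mu\nu}\Box R-2RR_{\mu\nu}
+\tfrac12R^2g_{\mu\nu}\Bigr)=0,
\label{field}
\end{align}
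where $B_{\mu\nu}$, a multiple of the Bach tensor, is traceless and vanishes for conformally flat
metrics. The trace of (\ref{field}) is
\begin{align}
6\beta\,\Box R+R=4\Lambda .
\label{trace}
\end{align}

The sign of $\beta$ matters immediately. If $\beta\le0$ and the manifold is compact,
evaluating (\ref{trace}) at the maximum and minimum of $R$ gives $R\equiv4\Lambda$. For
$\Lambda>0$ this rules out every metric on every aspherical four-manifold \cite{ChodoshLi},
including $S^1\times M$ and $T^4$. For the metric (\ref{ansatz}) we can be more direct. With
\begin{align}
H=\dot A/A,\qquad K=A^{-2},\qquad R=-6\bigl(\dot H+2H^2+K\bigr),
\label{curv}
\end{align}
we see that $R<0$ at a minimum of $A$. There are thus no solutions (\ref{ansatz}) with
$\beta\le0$ and $\Lambda\ge0$. From now on I take $\beta>0$.

\subsection{The reduced action \label{reduced}}

For the rest of \S\ref{construct}, choose the unit of length so that $36\beta=1$. The threshold in
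(\ref{range}) is then $\Lambda=\frac12$.

The metric (\ref{ansatz}) is conformal to the product of a line and hyperbolic space, and is therefore
conformally flat. So $\alpha$ drops out of both the action and the field equations. The action is
$J\Vol(M)/2\kappa^2$, where
\begin{align}
J=\oint d\tau\,A^3\left(2\Lambda-R+R^2/36\right).
\end{align}
In general units, $I=18\beta J\Vol(M)/\kappa^2$.

We will need two forms of $J$. For the first, note that
\begin{align}
A^3\left[(\dot H+2H^2+K)^2-(\dot H-K)^2\right]=4\ddot A(\dot A^2+1)
\end{align}
is a total derivative, and that $\oint A^3\dot H=-3\oint A^3H^2$. Hence
$J=\oint A^3[(\dot H-K)^2-6H^2+6K+2\Lambda]$. Completing the square with the same integration by parts,
\begin{align}
J=\oint d\tau\,A^3\left(Z^2+8K+2\delta\right),\qquad
Z=\dot H+1-K,\qquad \delta=\Lambda-\tfrac12 .
\label{Jproper}
\end{align}
For the second, use conformal time $d\eta=d\tau/A$, with period $T$, and set $A=e^w$.
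With primes denoting $d/d\eta$, we have $R=-6e^{-2w}(w''+w'^2+1)$. Dropping the total derivative
$2w''(w'^2+1)$,
\begin{align}
J=\int_0^Td\eta\left[w''^2+(w'^2+1)^2-6e^{2w}(w'^2-1)+2\Lambda e^{4w}\right].
\label{Jconf}
\end{align}

To treat $T$ as a variable, write $w(\eta)=u(\eta/T)$ and $T=e^\sigma$. Then $J$ is a smooth
function of $(u,\sigma)$ on the Hilbert space
$\mathcal X=H^2(\mathbb R/\mathbb Z)\times\mathbb R$. At a critical point,
\begin{align}
w''''-2(w'^3+w')'+6e^{2w}(w''+w'^2+1)+4\Lambda e^{4w}=0
\label{ode}
\end{align}
holds weakly, so $w$ is smooth.

Any such critical point solves the full equations (\ref{field}). Indeed, by local homogeneity
and isotropy, $E_{\mu\nu}$ has only two independent components, both functions of $\tau$. Their
vanishing is equivalent to stationarity of the action of $N^2d\tau^2+A^2\gamma$ under periodic
variations of $N$ and $A$. A smooth family of such metrics can be put in conformal gauge by setting
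$d\eta=Nd\tau/A$, and it then becomes a smooth curve in $\mathcal X$, along which $J$ is stationary.

\subsection{A mountain pass \label{pass}}

We will see that $J$ takes arbitrarily negative values when $\Lambda<\frac12$, so we cannot
simply minimize. Instead I use the mountain pass theorem \cite{AR,Willem}, in the following form.
Let $J$ be a $C^1$ function on a Hilbert space, and set
\begin{align}
c=\inf_{\rm paths}\ \max_{\rm path}J,
\label{minmax}
\end{align}
where the paths run from a point $e_0$ to a point $e_1$. If $c>\max\{J(e_0),J(e_1)\}$, there is a
sequence along which $J\to c$ and $dJ\to0$.

Define the nonnegative quantities
\begin{align}
Q_0=\int(w''^2+w'^4),\quad Q_1=\int w'^2,\quad
P_0=\int e^{2w}w'^2,\quad P_1=\int e^{2w},\quad V=\int e^{4w},
\end{align}
with all integrals taken over one period in $\eta$, so that
\begin{align}
J=Q_0+2Q_1+T-6(P_0-P_1)+2\Lambda V .
\label{JQ}
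\end{align}
Fix $\Lambda_1<\frac12$ and let $0\le\Lambda\le\Lambda_1$. We need three ingredients.
\begin{itemize}
\item{\bf A starting point}\\[1ex]
Let $e_0$ be the configuration $w=0$, $T=\frac12$. Then $P_0<P_1$, and $J=(7+2\Lambda)/2<4$.

\item{\bf A ridge}\\[1ex]
Suppose that $P_0=P_1$, that is, $\int e^{2w}(w'^2-1)=0$. Then $|w'|\ge1$ somewhere, while by periodicity
$w'=0$ somewhere else. The periodic function $w'+w'^3/3$ therefore has total variation at least
$8/3$, and
\begin{align}
J\ge\int\left[w''^2+(w'^2+1)^2\right]\ge2\int|w''|\,(w'^2+1)\ge\frac{16}{3}.
\label{ridge}
\end{align}

\item{\bf A point beyond the ridge}\\[1ex]
For $\ell>1$, define $A_0$ by $A_0(0)=1$ and
\begin{align}
H=\begin{cases}-\tau& 0\le\tau\le \ell\\ -\ell(\ell+1-\tau)& \ell\le\tau\le \ell+1,\end{cases}
\end{align}
and extend it to an even function of period $2(\ell+1)$. Since $H$ is Lipschitz, this determines a
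point of $\mathcal X$. On $[0,\ell]$ we have $A_0=e^{-\tau^2/2}$ and $\dot H+1=0$. On $[\ell,\ell+1]$
we have $A_0\le e^{-\ell^2/2}$ and $\dot H+1=\ell+1$. Since $\delta<0$,
\begin{align}
\oint d\tau\,A_0^3\left[(\dot H+1)^2+2\delta\right]
\le2(\ell+1)^2e^{-3\ell^2/2}+2\delta\int_{-1}^1d\tau\,e^{-3\tau^2/2},
\label{trial}
\end{align}
which is negative for large $\ell$. Now set $A=\lambda A_0$. By (\ref{Jproper}), $J$ is
$\lambda^3$ times the left side of (\ref{trial}), plus $O(\lambda)$, and so tends to $-\infty$ as
$\lambda\to\infty$. Choose $\ell$ and $\lambda$ to make $J<0$ at $\Lambda=\Lambda_1$, and call this
configuration $e_1$. Since $J$ increases with $\Lambda$, we have $J(e_1)<0$ throughout
our range. By (\ref{JQ}), $P_0>P_1$ at $e_1$.\footnote{The Gaussian profile is familiar
from spatially flat $R^2$ cosmology, where it goes back to Ruzmaikina and Ruzmaikin \cite{RR}.}
\end{itemize}
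Every path from $e_0$ to $e_1$ must cross the ridge $P_0=P_1$. The level (\ref{minmax}) thus
obeys
\begin{align}
\max\{J(e_0),J(e_1)\}<\frac{16}{3}\le c(\Lambda)\le c(\Lambda_1)<\infty .
\label{level}
\end{align}

\subsection{Compactness \label{compact}}

It remains to show that the sequence supplied by the theorem has a limit. I will prove slightly
more. \emph{Any sequence in $\mathcal X$ along which $J\to c>0$ and $dJ\to0$ has a convergent
subsequence, even if $\Lambda$ varies within $[0,\frac12]$.} Below, $C$ denotes various
constants independent of the position in the sequence, and I pass to subsequences freely.

The derivatives of $J$ with respect to $\sigma$, and with respect to a constant shift $u\to u+s$, are
\begin{align}
\partial_\sigma J&=-3Q_0-2Q_1+T+6P_0+6P_1+2\Lambda V, \label{dsigma}\\
\partial_sJ&=-12P_0+12P_1+8\Lambda V. \label{dshift}
\end{align}
Both tend to zero along the sequence. Combining them with (\ref{JQ}), we find that
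\begin{align}
4Q_1+4T+12P_1=3J+\partial_\sigma J-\partial_sJ\longrightarrow3c .
\label{virial}
\end{align}
So $Q_1$, $T$, and $P_1$ are bounded, and so is $\max w-\min w\le\sqrt{TQ_1}$. Let $\bar u$ be the
mean of $u$, and let $\mu=e^{2\bar u}$. Then $e^{2w}/\mu$ is bounded above and away from zero, and
\begin{align}
\mu T\le CP_1\le C,\qquad P_0\le C\mu Q_1\le CQ_1/T .
\label{bounds}
\end{align}

Suppose first that $T\to0$. Wirtinger's inequality gives $Q_0\ge(2\pi/T)^2Q_1$, so
\begin{align}
J\ge Q_0-6P_0\ge\left(\frac{4\pi^2}{T^2}-\frac CT\right)Q_1 .
\end{align}
Hence $Q_1=O(T^2)$, and by (\ref{bounds}), $P_0\to0$. Since $\Lambda\ge0$, (\ref{dshift}) then forces
$P_1\to0$. This contradicts (\ref{virial}). So $T$ stays in a compact subset of $(0,\infty)$.
By (\ref{bounds}), $\mu$ and $P_0$ are bounded, and therefore so is $Q_0\le J+6P_0$. It follows
that $u-\bar u$ is bounded in $H^2$.

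Suppose next that $\mu\to0$, so that $P_0$, $P_1$, and $V$ tend to zero. The derivative of $J$ in
the bounded direction $u-\bar u$ is
\begin{align}
\int\left(2w''^2+4w'^4+4w'^2\right)+O(\mu),
\end{align}
and this must tend to zero. Hence $Q_0$ and $Q_1$ tend to zero. Then (\ref{dsigma}) gives $T\to0$,
which we have just excluded.

The sequence is therefore bounded in $\mathcal X$. We may assume that $\Lambda$ and $T$
converge, and that $u$ converges to some $u_\infty$, weakly in $H^2$ and strongly in $C^1$. The
derivative of $J$ in the direction $u-u_\infty$ tends to zero. So do all of its terms involving at most
first derivatives, which leaves $\int\partial^2u\,\partial^2(u-u_\infty)\to0$, where $\partial$ is the
derivative on $\mathbb R/\mathbb Z$. With weak convergence, this implies strong convergence in $H^2$.

We thus obtain a critical point at the level $c(\Lambda)$, which proves existence in the range
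(\ref{range}). The argument also shows that the set of critical points with
\begin{align}
0\le\Lambda\le\Lambda_1,\qquad 16/3\le J\le c(\Lambda_1)
\label{family}
\end{align}
is compact in $\mathcal X$. By (\ref{ode}), it is then compact in the $C^\infty$ topology. Moreover,
(\ref{dshift}) gives $P_0\ge P_1>0$ at a critical point, so $A$ is never constant, and by compactness
$A_{\rm max}/A_{\rm min}$ is bounded away from one. In this sense the metric varies by an amount of
order one over distances of order $\sqrt\beta$, even as $\Lambda\to0$.

\subsection{The threshold \label{threshold}}

Now let $\Lambda\ge\frac12$, so $\delta\ge0$, and suppose that a periodic solution exists. Treat the
integrand $\mathcal L$ of (\ref{Jproper}) as a function of $x=\ln A$ and $\ddot x=\dot H$, and
set $Y=A^3Z$. Then $\partial\mathcal L/\partial\ddot x=2Y$ and $\partial Z/\partial x=2K$, and the
Euler-Lagrange equation is
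\begin{align}
\ddot Y=-A^3\left(\tfrac32Z^2+2KZ+4K+3\delta\right).
\label{EL}
\end{align}
Varying the lapse sets the conserved energy $2Y\dot H-2H\dot Y-\mathcal L$ to zero. With
$\dot H=Z-1+K$, this constraint reads
\begin{align}
A^{-3}H\dot Y=\tfrac12Z^2+KZ-Z-4K-\delta .
\label{constraint}
\end{align}

Since $Y$ is periodic, it has a minimum, where $\dot Y=0$ and $\ddot Y\ge0$. At that point the right
side of (\ref{constraint}) vanishes. This is impossible if $-\frac43K\le Z\le0$, for then
$\frac12Z^2+KZ\le0$ and the right side is at most $\frac43K-4K-\delta<0$. So $Z$ lies outside this
interval, and
\begin{align}
\tfrac32Z^2+2KZ=\tfrac32Z\left(Z+\tfrac43K\right)>0 .
\end{align}
But (\ref{EL}) now gives $\ddot Y<0$, a contradiction. This completes the proof of the first result.
Note that the obstruction applies only to metrics of the form (\ref{ansatz}).

\section{The sum over topologies \label{sum}}

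We now have one saddle point for each closed hyperbolic three-manifold, with volume and action
\begin{align}
\Vol(S^1\times M)=(36\beta)^2\,V\Vol(M),\qquad I=\frac{18\beta}{\kappa^2}\,c(\Lambda)\Vol(M).
\label{volact}
\end{align}
On the compact family (\ref{family}), $V$ and $c$ are bounded above and away from zero. Different
three-manifolds give different topologies. For $\pi_1(M)$ is the quotient of $\pi_1(S^1\times M)$ by
its center, and by Mostow rigidity it determines $M$ up to isometry.

\subsection{Counting \label{count}}

The count follows the method used for $\Lambda<0$ \cite{Carlip98,BGLM}. Choose a closed nonarithmetic
hyperbolic manifold $M_0=\mathbb H^3/\Gamma_0$ \cite{GPS}. By Agol's theorem \cite{Agol}, after passing
to a finite cover we may assume that $\Gamma_0$ maps onto the free group $F_2$. By Margulis' theorem
\cite{Margulis}, the commensurator $\hat\Gamma$ of $\Gamma_0$ in the isometry group of $\mathbb H^3$
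contains $\Gamma_0$ with some finite index $n_0$.

Subgroups of index $d$ in $F_2$ correspond to pairs of permutations acting transitively on
$\{1,\dots,d\}$, up to the $(d-1)!$ relabelings that fix $1$. Taking the first permutation to be a
$d$-cycle and the second to be arbitrary, we obtain at least $d!$ subgroups. Their preimages in
$\Gamma_0$ define $d$-fold covers of $M_0$. If two such covers are isometric, the corresponding
groups are conjugate by an element of $\hat\Gamma$, and each group has at most $dn_0$ such conjugates.
The number of distinct manifolds $M$ with $\Vol(M)=d\Vol(M_0)$ is therefore at least
\begin{align}
(d-1)!/n_0 .
\label{factorial}
\end{align}

Each resulting saddle point is a Riemannian cover of $S^1\times M_0$, and so inherits its bounds on
curvature and injectivity radius. These bounds are uniform on the family (\ref{family}). Taking $d$ to be
the integer part of a suitable constant multiple of $v$, and using (\ref{volact}), we obtain the
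second result.

These manifolds are foamy in a fairly literal sense. A subgroup of index $d$ in $F_2$ is free of rank
$d+1$, so $b_1(M)\ge d+1$. The number of independent noncontractible loops thus grows in
proportion to the volume, with a density of order $\beta^{-2}$.

\subsection{Entropy and action \label{entropy}}

Weight each saddle point by $e^{-I/\hbar}$. The manifolds of \S\ref{count} then contribute at least
\begin{align}
\frac1{n_0}\sum_d\,(d-1)!\,\exp\left\{-\frac{18\beta\,c(\Lambda)\Vol(M_0)}{\hbar\kappa^2}\,d\right\},
\label{Z}
\end{align}
which diverges. Since $C_{abcd}$, the Euler number, and the signature all vanish, no choice of $\alpha$
or of topological couplings alters this conclusion.

An unrestricted sum with $\Lambda>0$ already diverges because of a sequence of Einstein manifolds found by
Ozuch \cite{Ozuch}, which have fixed $\int|{\rm Riem}|^2$ and volumes tending to zero. That
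divergence is removed by a cutoff on curvature. The divergence (\ref{Z}) occurs at large volume, and
survives any cutoff that admits the single geometry $S^1\times M_0$.

Nor does it help to restrict to volumes below that of the four-sphere, $24\pi^2/\Lambda^2$. This
still allows $d\sim(\beta\Lambda)^{-2}$. As $\Lambda\to0$ with the other couplings fixed, that one
term of (\ref{Z}) gives
\begin{align}
\ln Z_{\rm foam}\ge\frac{\rm const.}{(\beta\Lambda)^2}\ln\frac1{\beta\Lambda}
\end{align}
with a positive constant, while the sphere gives only
\begin{align}
\ln Z_{S^4}=\frac{24\pi^2}{\hbar\kappa^2\Lambda}-\frac{192\pi^2\beta}{\hbar\kappa^2}.
\end{align}
The dominance of the sphere, assumed in the argument of Baum and Hawking for a small cosmological
constant \cite{Baum,HawkingCC}, thus fails at this order.

\subsection{A caveat on the weights}

The comparisons of \S\ref{entropy} concern classical weights. They are unchanged by one-loop factors that
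are positive and at worst exponentially small in the volume, but I have not computed those factors.
Mountain pass solutions can be expected to have negative modes, and hence phases, and whether they
contribute at all depends on the contour of integration. I have also treated (\ref{action}) as exact,
although terms cubic in the curvature need not be negligible at the scale $\sqrt\beta$. Finally,
$\beta>0$ is the sign that opposes the conformal factor instability of the Euclidean action
\cite{BR}, but in the Lorentzian continuation it makes the extra scalar mode tachyonic around flat space.

\section{The cosmological constant \label{CC}}

Carlip has suggested that small scale structure might hide a cosmological constant from macroscopic
observers \cite{hiding}. In a different context, Bonanno and Reuter \cite{BR}, building on
\cite{LRW}, argued that Euclidean $R+R^2$ gravity has a modulated ground state that averages to flat
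space. They varied only the conformal factor, and noted that their configurations are not in general
extrema of the full action. Here I show that exact extrema with such a periodic structure exist.

\subsection{A periodic solution}

Work on the torus $\mathbb R^4/(2\pi\mathbb Z)^4$, with $g=\delta+h$. Fix $r=\alpha/\beta$, and consider
the couplings $(\alpha,\beta)=(rb,b)$, with $b$ a parameter near $\frac16$. We will rescale at the end.
Let $X_n$ be the space of tensors
\begin{align}
h_{\mu\nu}=h^{\scriptscriptstyle TT}_{\mu\nu}+\psi\,\delta_{\mu\nu}
\label{slice}
\end{align}
that lie in the Sobolev space $H^n$, have zero mean, and are invariant under all permutations and sign
changes of the coordinates. Here $h^{\scriptscriptstyle TT}$ is transverse and traceless with respect to
the flat metric. Let $\Pi$ be the orthogonal projection onto zero-mean tensors of the form (\ref{slice}).
Fix any $n\ge4$; the metrics we obtain will be of class $C^{n+1}$.

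The density $\mathcal E^{\mu\nu}=\sqrt g\,E^{\mu\nu}\in H^n$ is a smooth function of $b$, $\Lambda$, and
small $h\in X_{n+4}$. It is affine in $\Lambda$, with coefficient $\sqrt g\,g^{\mu\nu}$, so the condition
\begin{align}
\int d^4x\,\delta_{\mu\nu}\mathcal E^{\mu\nu}=0
\label{zero}
\end{align}
determines a smooth function $\Lambda(h,b)$. The terms linear in $h$ are total derivatives, so
$\Lambda(h,b)=O(h^2)$. Define
\begin{align}
F(h,b)=\Pi\,\mathcal E\bigl(h,b,\Lambda(h,b)\bigr)\in X_n .
\end{align}
Flat space gives $F(0,b)=0$ for all $b$.

The linearization of $F$ can be read off from the standard quadratic action around flat space,
\begin{align}
2\kappa^2I^{(2)}=\int d^4x\left[\tfrac14(\partial h^{\scriptscriptstyle TT})^2
+\tfrac12rb\,(\Box h^{\scriptscriptstyle TT})^2-\tfrac32(\partial\psi)^2+9b\,(\Box\psi)^2\right].
\label{quad}
\end{align}
On a Fourier mode with $k\in\mathbb Z^4\setminus\{0\}$, the operator $D_hF(0,b)$ multiplies
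\begin{align}
h^{\scriptscriptstyle TT}\ \hbox{by}\ \ \tfrac12k^2(1+2rbk^2),\qquad\quad
\psi\ \hbox{by}\ \ \tfrac34k^2(6bk^2-1).
\end{align}
At $b=\frac16$, both multipliers grow as $k^4$, since $r\neq0$. The first never vanishes, since $-3/r$ is
not a positive integer. The second vanishes only at $k^2=1$, where the symmetry leaves the single mode
\begin{align}
\psi_0=\sum_\rho\cos x^\rho .
\end{align}
So $D_hF(0,\frac16):X_{n+4}\to X_n$ has a kernel spanned by $\psi_0\delta$, and its range is the orthogonal
complement of $\psi_0\delta$. Moreover, $\partial_bD_hF(0,\frac16)\,\psi_0\delta=\frac92\psi_0\delta$ is not
in the range. These are the hypotheses of the Crandall-Rabinowitz theorem \cite{CR}: a one-dimensional
kernel, a range of codimension one, and a transversal dependence on the parameter. The theorem gives a
smooth curve of solutions of $F=0$,
\begin{align}
h=\varepsilon\psi_0\delta+O(\varepsilon^2),\qquad b=\tfrac16+O(\varepsilon).
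\label{branch}
\end{align}

We must still check the components of the field equations that were projected out. By symmetry, the mean of
$\mathcal E^{\mu\nu}$ is proportional to $\delta^{\mu\nu}$, and so vanishes by (\ref{zero}). Since
$\Pi\mathcal E=0$, each remaining Fourier coefficient has the form
$\hat{\mathcal E}^{\mu\nu}=k^\mu\xi^\nu+\xi^\mu k^\nu-\frac12(k\cdot\xi)\delta^{\mu\nu}$. Therefore
\begin{align}
|k_\mu\hat{\mathcal E}^{\mu\nu}|^2=k^4|\xi|^2+\tfrac54k^2|k\cdot\xi|^2
\ge\tfrac12k^2\left(2k^2|\xi|^2+|k\cdot\xi|^2\right)=\tfrac12k^2|\hat{\mathcal E}|^2 .
\end{align}
On the other hand, diffeomorphism invariance gives the identity
$\partial_\mu\mathcal E^{\mu\nu}=-\Gamma^\nu_{\mu\rho}\mathcal E^{\mu\rho}$. In $L^2$ norms, then,
\begin{align}
\|\mathcal E\|\le\sqrt2\,\|\partial_\mu\mathcal E^{\mu\nu}\|\le C|\varepsilon|\,\|\mathcal E\| ,
\end{align}
and $\mathcal E=0$ for small $\varepsilon$.

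To find $\Lambda$, integrate (\ref{trace}) over the torus. The quadratic part of $\int\sqrt g\,R$ is minus the
sum of the two-derivative terms in (\ref{quad}), so
\begin{align}
4\Lambda\int d^4x\sqrt g=\int d^4x\sqrt g\,R
=\tfrac32\varepsilon^2\!\int d^4x\,(\partial\psi_0)^2+O(\varepsilon^3)
=3(2\pi)^4\varepsilon^2+O(\varepsilon^3).
\end{align}
Thus $b\Lambda=\varepsilon^2/8+O(\varepsilon^3)$, which takes every sufficiently small positive value. The
products $b\Lambda$ and $r$ are unchanged by a constant rescaling of the metric. Multiplying $g$ by
$\beta/b$, and absorbing this factor into the coordinates, we obtain (\ref{crystal}) and the third result.

The curvature of this solution oscillates with an amplitude of order $\sqrt{\Lambda/\beta}$, and the
backreaction of the oscillations cancels $\Lambda$. No tuning of the couplings is required, since the
amplitude adjusts to $\Lambda$. The solution stays uniformly close to flat space over arbitrarily large
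distances, far beyond the de Sitter radius. This does not solve the cosmological constant problem, however:
the signature is Riemannian, the sphere remains a solution, and I have given no reason for
(\ref{crystal}) to be preferred.

\subsection{Cyclic universes}

The results of \S\ref{construct} do have a Lorentzian consequence. The closed Friedmann metric
$-d\tau^2+A^2d\Omega_3^2$ has scalar curvature $R_L=6(\dot H+2H^2+K)$, the negative of (\ref{curv}). The
Starobinsky Lagrangian $R_L+\beta R_L^2-2\Lambda_L$, in which $\beta>0$ is now the nontachyonic sign, therefore
has the reduced action $J$, with $\Lambda=-\Lambda_L$. It follows that for $\Lambda_L\le0$ this model has
a nonsingular, exactly periodic, closed vacuum Friedmann universe if and only if
\begin{align}
\Lambda_L>-\frac1{72\beta}.
\end{align}
Periodic universes of this general kind were discussed by Hawking and Page for a massive scalar field
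\cite{Page}, and by Hawking and Luttrell for quadratic gravity \cite{HL}. The argument here adds an
existence proof and an exact range of couplings. The solutions also resemble, in a homogeneous
setting, the ``microcyclic'' regions proposed by Wang and Unruh \cite{WU}.

\section{Conclusion}

In Einstein gravity, large foamy saddle points require $\Lambda\le0$. We have seen that this conclusion does
not survive the addition of a positive $R^2$ term, however small its coefficient. For every $\Lambda$ between
zero and $1/72\beta$, there are exact saddle points with a finite density of topology, and they are as
numerous, up to the constant in the exponent, as the hyperbolic manifolds that drive the divergence at
$\Lambda<0$.

Several questions remain. I do not know whether less symmetric saddle points with these topologies exist
above the threshold. For $\beta\le0$ and $\Lambda>0$, aspherical topologies are excluded, but others may
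proliferate. And the physical meaning of the sum (\ref{Z}) will depend on its phases, which requires an
understanding of the fluctuations around the solutions found here.

\end{document}
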